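\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof that $\mathsf{N}$ is the provability logic of all provability predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\PRR}{\mathrm{Pr}^{\mathrm{R}}}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Prov}{\mathrm{Prov}}
\newcommand{\Proof}{\mathrm{Proof}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Fml}{\mathrm{Fml}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\num}{\overline}
\newcommand{\N}{\mathsf{N}}
\newcommand{\NR}{\mathsf{NR}}
\newcommand{\NF}{\mathsf{N4}}
\newcommand{\NRF}{\mathsf{NR4}}
\newcommand{\Sub}{\mathsf{Sub}}
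\newcommand{\MF}{\mathsf{MF}}
\newcommand{\PL}{\mathsf{PL}}

\begin{document}

\maketitle

\begin{abstract}
Kurahashi proved that the pure logic of necessitation $\N$ is the provability logic of all provability predicates, and that one $\Sigma_1$ predicate and one arithmetical interpretation witness this.
We prove this theorem by a direct diagonal argument.
The proof needs no relational semantics, no decision procedure for $\N$, and no embedding of countermodels into arithmetic.
The same argument gives Kurahashi's uniform arithmetical completeness theorems for $\NF$, $\NR$, and $\NRF$.
\end{abstract}

\section{Introduction}

Fix a consistent extension $T$ of Peano Arithmetic $\PA$, in the same language, with a primitive recursive set of axioms.
Many formulas $\PR(x)$ express provability in $T$, and what $T$ can prove about them varies widely.
The usual predicate $\Prov_T(x)$ satisfies the derivability conditions behind the second incompleteness theorem, among them
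\begin{description}
	\item[$\D{3}$:] $T \vdash \PR(\gn{\varphi}) \to \PR(\gn{\PR(\gn{\varphi})})$ for all sentences $\varphi$.
\end{description}
For $\Sigma_1$-sound $T$, Solovay \cite{Sol} identified the modal logic of $\Prov_T(x)$ as $\mathsf{GL}$.
Rosser predicates escape the second incompleteness theorem, although Arai \cite{Ara} showed that they can satisfy $\D{3}$.
Shavrukov \cite{Sha} determined their bimodal logic together with $\Prov_T(x)$.

Kurahashi \cite{Kur24} determined the modal principles shared by \emph{all} provability predicates.
They form the logic $\N$ of Fitting, Marek, and Truszczy\'nski \cite{FMT}, which adds only the necessitation rule to classical propositional logic.
He also showed that three extensions $\NF$, $\NR$, and $\NRF$ play the same role for predicates with $\D{3}$, Rosser predicates, and Rosser predicates with $\D{3}$.

His proof for $\N$ has four steps.
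The finite frame property for a relational semantics provides a decision procedure and an effective list of countermodels.
The disjoint union of these models is arithmetized.
A self-referential function from \cite{Kur20} selects a world.
Finally, a second self-referential function enumerates theorems, and a truth lemma relates the selected world to the resulting predicate.
For $\NRF$, the selecting function is replaced by a more complicated one, defined simultaneously with the enumeration.
Later work on extensions of $\N$ \cite{Kog,KK25,KK26} also embeds effectively presented countermodels into arithmetic.
For $\mathsf{GL}$, Becker and Sierra Miranda \cite{BS} dispense with Kripke semantics and embed failed proof searches instead.

The present paper shows that for Kurahashi's four logics no embedding is needed.
Our predicate agrees with $\Prov_T(x)$ until it meets a $T$-proof of a Boolean statement about its own values that it is still able to make false.
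It then makes that statement false.
Since $T$ is consistent, it never meets such a proof.
But the least $T$-proof of the interpretation of a non-theorem of $\N$ would be such a proof, so there is none.
On the modal side, the argument uses only the completeness of classical propositional logic.

The theorems are Kurahashi's, and several ingredients also come from earlier work.
The idea of a formula that falsifies the first provable prediction about its values goes back to the independent and flexible formulas of Mostowski \cite{Mos} and Kripke \cite{Kri}.
Changing an enumeration of theorems when a certain proof appears is the technique of Guaspari and Solovay \cite{GS}, used in \cite{Kur24} as well.
Evaluating $\Box$ by a cofinite set of formulas, without an accessibility relation, appears in the semantics of Kogure and Kurahashi \cite{KK26}.
From \cite{Kur24} we take the case distinction in the verification of $\D{3}$ and, for Rosser predicates, the order in which formulas are listed and the idea of reacting to proofs of $\neg \PR(\gn{\varphi})$.
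Our contribution is to let the diagonalization act on the provability predicate itself, so that a least counterexample argument replaces the countermodels, the selecting function, and the truth lemma.

Section \ref{Sec:Pre} contains the definitions and the soundness proof.
Section \ref{Sec:N} proves the theorem for $\N$.
Section \ref{Sec:NF} obtains $\NF$ by adding one condition, and Section \ref{Sec:NR} treats $\NR$ and $\NRF$ together.
The purely modal results and the appendices of \cite{Kur24} are neither used nor reproved.

\section{Preliminaries}\label{Sec:Pre}

We use the definitions of \cite{Kur24}.
In particular, $T$ is not assumed to be $\Sigma_1$-sound.
Connectives and quantifiers are primitive symbols.
Expressions and proofs are identified with their G\"odel numbers, and finite sets of numbers with their binary codes.
We write $\num{n}$ for the numeral of $n$, $\gn{\varphi}$ for the numeral of $\varphi$, and $\equiv$ for syntactic identity.
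Let $\Proof_T(x,y)$ be the usual primitive recursive formula saying that $y$ is a $T$-proof of the formula $x$.
Put $\Prov_T(x) :\equiv \exists y\, \Proof_T(x,y)$ and $\Con_T :\equiv \neg \Prov_T(\gn{0=1})$, and let
\[
	P_m := \{\varphi \mid \varphi \text{ has a $T$-proof smaller than } m\}.
\]
The numbering is a natural one, so that the following hold provably in $\PA$: a formula exceeds its proper subformulas, $\varphi(\num{n})$ exceeds $n$ if $x$ is free in $\varphi(x)$, and no formula exceeds any of its proofs.

We use the following textbook facts (see \cite{Boo,HP}).
A $\Sigma_1$ sentence is provable in $\PA$ if and only if it is true.
For each $\Sigma_1$ formula $\sigma(\vec{x})$, $\PA$ proves that whenever $\sigma(\vec{x})$ holds, the corresponding numerical instance of $\sigma$ is $T$-provable (\emph{formalized $\Sigma_1$-completeness}).
Also, $\PA$ proves that the $T$-provable formulas are closed under logical inference.

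A formula $\PR(x)$ is a \emph{provability predicate} of $T$ if, for all formulas $\varphi$, the conditions $T \vdash \varphi$ and $\PA \vdash \PR(\gn{\varphi})$ are equivalent.
Thus every $\Sigma_1$ formula that agrees with $\Prov_T(x)$ on formulas in the standard model is a provability predicate.
A \emph{Rosser provability predicate} of $T$ is a formula
\begin{equation}\label{Eq:Ros}
	\PRR(x) \equiv \exists y \bigl(\Fml(x) \land \Prf(x,y) \land \forall z < y\, \neg \Prf(\dot{\neg}(x), z)\bigr),
\end{equation}
where $\Fml$ defines the set of formulas, $\dot{\neg}$ is the negation function, and $\Prf$ is a primitive recursive formula such that
\begin{description}
	\item[(R1)] $\PA \vdash \Proof_T(\gn{\varphi}, \num{n}) \leftrightarrow \Prf(\gn{\varphi}, \num{n})$ for all formulas $\varphi$ and numbers $n$;
	\item[(R2)] $\PA \vdash \forall x \bigl(\Fml(x) \to (\Prov_T(x) \leftrightarrow \exists y\, \Prf(x,y))\bigr)$.
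\end{description}
By (R1) and the consistency of $T$, it is a $\Sigma_1$ provability predicate.

Let $\MF$ be the set of modal formulas built from $p_0, p_1, \ldots$ and $\bot$ by $\neg, \land, \lor, \to, \Box$, and let $\Sub(A)$ be the set of subformulas of $A$.
The logic $\N$ is generated from the tautologies by modus ponens and the rule \textsc{Nec}: from $B$ infer $\Box B$.
Adding the rule \textsc{Ros}, from $\neg B$ infer $\neg \Box B$, gives $\NR$.
Adding the axioms $\Box B \to \Box\Box B$ to these two systems gives $\NF$ and $\NRF$.

A \emph{valuation} is a map $v : \MF \to \{0,1\}$ that respects $\bot$ and the Boolean connectives, the formulas $\Box B$ being treated as atoms.
Each of our four logics $L$ contains the tautologies and is closed under modus ponens.
So the completeness theorem of classical propositional logic gives:
\begin{description}
	\item[(V)] If $L \nvdash A$, then some valuation gives the value $0$ to $A$ and the value $1$ to all theorems of $L$.
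\end{description}

An \emph{arithmetical interpretation based on $\PR(x)$} is a map $f$ from $\MF$ to arithmetical sentences that commutes with the Boolean connectives and satisfies $f(\bot) \equiv (0=1)$ and $f(\Box B) \equiv \PR(\gn{f(B)})$.
The \emph{provability logic} $\PL(\PR)$ consists of those $A$ for which $T \vdash f(A)$ under every such $f$.

\begin{prop}[Arithmetical soundness]\label{Prop:sound}
Let $L \in \{\N, \NF, \NR, \NRF\}$, let $U$ be $\PA$ or $T$, and let $f$ be based on a provability predicate $\PR(x)$ of $T$.
If $L \in \{\NR, \NRF\}$, assume that $\PR(x)$ is a Rosser provability predicate.
If $L \in \{\NF, \NRF\}$, assume that $U$ proves all instances of $\D{3}$.
Then $L \vdash A$ implies $U \vdash f(A)$.
\end{prop}
\begin{proof}
We use induction on derivations.
The axioms and modus ponens are clear.
For \textsc{Nec}, if $U \vdash f(B)$, then $T \vdash f(B)$, so $\PA \vdash f(\Box B)$.
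For \textsc{Ros}, let $n$ be a $T$-proof of $\neg f(B)$.
By consistency, $f(B)$ has no $T$-proof.
By (R1), $\PA$ proves $\Prf(\gn{\neg f(B)}, \num{n})$ and $\forall y \leq \num{n}\, \neg \Prf(\gn{f(B)}, y)$, and these imply $\neg f(\Box B)$.
\end{proof}

\section{Arithmetical completeness of $\N$}\label{Sec:N}

\begin{thm}[Uniform arithmetical completeness of $\N$, Kurahashi \cite{Kur24}]\label{Thm:N}
Some $\Sigma_1$ provability predicate $\PR(x)$ of $T$ admits an arithmetical interpretation $f$ such that, for all $A \in \MF$,
\[
	\N \vdash A \iff T \vdash f(A).
\]
\end{thm}

We shall construct $\PR(x)$ together with a formula $Q(x)$ that interprets the propositional variables.
For the moment, let them be any formulas with $x$ as their one free variable, where $\PR(x)$ begins with $\exists y$ and $Q(x)$ begins with $\exists z$.
Then the sentences $0=1$, $Q(\num{n})$, and $\PR(\gn{\varphi})$ are pairwise distinct, and none is a Boolean compound.
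Call these sentences \emph{basic}, and call their Boolean combinations \emph{test sentences}.
A finite set $F$ of numbers, regarded as the set of rejected arguments, gives each test sentence a truth value by the truth tables and the clauses
\[
	F \not\models 0=1, \qquad F \models Q(\num{n}) \iff n \notin F, \qquad F \models \PR(\gn{\varphi}) \iff \varphi \notin F.
\]

Fix distinct numbers $c_0, c_1, \ldots$ that are not formulas, for instance the codes of the individual variables.
Let $f$ be the interpretation based on $\PR(x)$ with $f(p_i) \equiv Q(\num{c_i})$.
Each $f(A)$ is a test sentence.
The map $f$ is injective, because $f(A)$ determines the outermost symbol of $A$ and the images of its immediate subformulas.
For a valuation $v$ and $A \in \MF$, put
\begin{align*}
	F(v,A) := {} & \{c_i \mid p_i \in \Sub(A),\ v(p_i) = 0\} \\
	& \cup \{f(B) \mid \Box B \in \Sub(A),\ v(\Box B) = 0\}.
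\end{align*}

\begin{prop}\label{Prop:val}
All elements of $F(v,A)$ are smaller than $f(A)$.
Moreover, $F(v,A) \models f(A)$ if and only if $v(A) = 1$.
\end{prop}
\begin{proof}
We have $c_i < f(p_i)$, and $f(B) < f(C)$ whenever $B$ is an immediate subformula of $C$.
This gives the bound.
If $C \in \Sub(A)$ is a variable or begins with $\Box$, then $F(v,A) \models f(C)$ exactly when $v(C) = 1$, by the injectivity of $f$ and the choice of the $c_i$.
The formula $A$ is a Boolean combination of such $C$ and $\bot$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:N}]
Call a set $F \subseteq \{0, \ldots, m-1\}$ \emph{$m$-admissible} if $F \cap P_m = \emptyset$.
Call $m$ \emph{critical} if it is a $T$-proof of a test sentence that is false in some $m$-admissible set.
Let $F_m$ be the least such set if $m$ is critical, and $\emptyset$ otherwise.
These notions are primitive recursive.
We write $\mu$ for the least critical number, if there is one.
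More precisely, $\mu = y$ abbreviates the primitive recursive formula ``$y$ is the least critical number'', and $y < \mu$ abbreviates the primitive recursive formula ``no number $\leq y$ is critical''.
Define
\begin{align*}
	Q(x) & :\equiv \exists z\, (\mu = z \land x \notin F_z), \\
	\PR(x) & :\equiv \exists y\, \bigl((y < \mu \land \Proof_T(x,y)) \lor (\mu = y \land x \notin F_y)\bigr).
\end{align*}

The notion of a test sentence refers to $\PR$ and $Q$.
We remove this circularity by G\"odel's diagonalization.
If $e$ codes a pair of formulas $\alpha(u,x), \beta(u,x)$, carry out the above definitions using the test sentences formed from $\alpha(\num{e},x)$ and $\beta(\num{e},x)$.
(If $e$ does not give formulas of the required form, let no number be critical.)
Everything is primitive recursive in $e$, so the two right-hand sides become $\Sigma_1$ formulas $\alpha_0(u,x), \beta_0(u,x)$ for $\PR$ and $Q$ respectively, with $u$ standing for $e$.
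Let $e_0$ code this pair, and take $\PR(x) :\equiv \alpha_0(\num{e_0},x)$ and $Q(x) :\equiv \beta_0(\num{e_0},x)$.

\begin{cl}\label{Cl:N1}
$\PA$ proves: if $\mu$ exists, then for all $x$, each of $Q(x)$ and $\PR(x)$ is equivalent to $x \notin F_\mu$.
\end{cl}
\begin{proof}
Only the first disjunct in $\PR(x)$ needs attention.
It implies $x \in P_\mu$, and hence $x \notin F_\mu$ by admissibility.
\end{proof}

\begin{cl}\label{Cl:N2}
No natural number is critical.
\end{cl}
\begin{proof}
Suppose that $m$ is the least critical number.
Then $\PA$ proves $\mu = \num{m}$ and correctly decides whether each given number belongs to $F_m$.
By Claim \ref{Cl:N1}, $\PA$ proves the basic sentences that are true in $F_m$ and refutes the other basic sentences.
By induction on Boolean complexity, the same holds for all test sentences.
But $m$ is a $T$-proof of a test sentence false in $F_m$, so $T$ is inconsistent.
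\end{proof}

Hence $\PR(x)$ agrees with $\Prov_T(x)$ in the standard model, and it is a $\Sigma_1$ provability predicate of $T$.
By Proposition \ref{Prop:sound}, only the following claim remains.

\begin{cl}\label{Cl:N3}
If $T \vdash f(A)$, then $\N \vdash A$.
\end{cl}
\begin{proof}
Otherwise, let $m$ be the least number that is a $T$-proof of $f(A)$ for some $A$ with $\N \nvdash A$.
Take $v$ for this $A$ by (V).
By Proposition \ref{Prop:val}, $F(v,A) \subseteq \{0, \ldots, m-1\}$ and $f(A)$ is false in $F(v,A)$.

If $f(B) \in P_m$, then $\N \vdash B$ by the minimality of $m$.
By \textsc{Nec}, $v(\Box B) = 1$, and so $f(B) \notin F(v,A)$.
No $c_i$ belongs to $P_m$.
Thus $F(v,A)$ is $m$-admissible and $m$ is critical, contrary to Claim \ref{Cl:N2}.
\end{proof}

This proves Theorem \ref{Thm:N}.
\end{proof}

Together with Proposition \ref{Prop:sound}, the theorem yields the following.

\begin{cor}
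$\N$ is the intersection of the logics $\PL(\PR)$ over all provability predicates of $T$, and also over all $\Sigma_1$ ones.
It equals $\PL(\PR)$ for a single $\Sigma_1$ provability predicate.
\end{cor}

\section{Arithmetical completeness of $\NF$}\label{Sec:NF}

\begin{thm}[Uniform arithmetical completeness of $\NF$, Kurahashi \cite{Kur24}]\label{Thm:NF}
Some $\Sigma_1$ provability predicate $\PR(x)$ of $T$ has the following properties.
\begin{enumerate}
	\item Every arithmetical interpretation based on $\PR(x)$ maps the theorems of $\NF$ to theorems of $\PA$.
	\item For one such interpretation $f$ and all $A \in \MF$, we have $\NF \vdash A \iff T \vdash f(A)$.
\end{enumerate}
\end{thm}

Let $\PR$, $Q$, and $f$ be arbitrary as in Proposition \ref{Prop:val}.
Call a finite set $F$ \emph{closed} if, for all formulas $\varphi$, whenever the sentence $\PR(\gn{\varphi})$ belongs to $F$, so does $\varphi$.
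This condition is primitive recursive and is preserved by unions.

\begin{prop}\label{Prop:closed}
If $v(\Box C \to \Box\Box C) = 1$ for all $C$, then $F(v,A)$ is closed.
\end{prop}
\begin{proof}
Suppose $\PR(\gn{\varphi}) \in F(v,A)$.
Then $\PR(\gn{\varphi}) \equiv f(B)$ for some $\Box B \in \Sub(A)$ with $v(\Box B) = 0$.
Necessarily $B \equiv \Box C$ with $f(C) \equiv \varphi$.
We have $\Box C \in \Sub(A)$, and $v(\Box\Box C) = 0$ gives $v(\Box C) = 0$.
Hence $\varphi \in F(v,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:NF}]
Repeat the construction of Section \ref{Sec:N}, requiring in addition that $m$-admissible sets be closed.
The proofs of Claims \ref{Cl:N1} and \ref{Cl:N2} are unchanged, so $\PR(x)$ is a $\Sigma_1$ provability predicate.
The proof of Claim \ref{Cl:N3} applies to $\NF$, since Proposition \ref{Prop:closed} supplies the added requirement on $F(v,A)$.
By Proposition \ref{Prop:sound}, both clauses follow once we prove $\D{3}$ in $\PA$.

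Work in $\PA$ and assume $\PR(\gn{\varphi})$.
If $\mu$ exists, then $\varphi \notin F_\mu$ by Claim \ref{Cl:N1}.
Since $F_\mu$ is closed, $\PR(\gn{\varphi}) \notin F_\mu$, and the same claim gives $\PR(\gn{\PR(\gn{\varphi})})$.
If $\mu$ does not exist, then $\PR(x)$ is equivalent to $\Prov_T(x)$, and $\PR(\gn{\PR(\gn{\varphi})})$ follows by formalized $\Sigma_1$-completeness.
\end{proof}

\begin{cor}
$\NF$ is the intersection of the logics $\PL(\PR)$ over all provability predicates of $T$ satisfying $\D{3}$, and also over all $\Sigma_1$ ones satisfying $\D{3}$.
It equals $\PL(\PR)$ for one such $\Sigma_1$ predicate.
\end{cor}

\section{Arithmetical completeness of $\NR$ and $\NRF$}\label{Sec:NR}

\begin{thm}[Uniform arithmetical completeness of $\NR$ and $\NRF$, Kurahashi \cite{Kur24}]\label{Thm:NR}
Let $L \in \{\NR, \NRF\}$.
Some Rosser provability predicate $\PRR(x)$ of $T$ has the following properties.
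\begin{enumerate}
	\item Every arithmetical interpretation based on $\PRR(x)$ maps the theorems of $L$ to theorems of $\PA$.
	\item For one such interpretation $f$ and all $A \in \MF$, we have $L \vdash A \iff T \vdash f(A)$.
\end{enumerate}
\end{thm}

The proofs below $m$ commit a Rosser predicate to accepting some formulas and to rejecting others.
These formulas form the sets
\begin{align*}
	Y_m & := \{\varphi \mid \exists y < m\, (\Proof_T(\varphi, y) \land \forall z < y\, \neg \Proof_T(\neg\varphi, z))\}, \\
	Z_m & := \{\varphi \mid \exists z < m\, (\Proof_T(\neg\varphi, z) \land \forall y \leq z\, \neg \Proof_T(\varphi, y))\}.
\end{align*}
Provably in $\PA$, they are disjoint subsets of $\{0, \ldots, m-1\}$ that increase with $m$, and $Y_m \subseteq P_m$.
Also, if $\varphi$ or $\neg\varphi$ lies in $P_m$, then the least proof of either one witnesses $\varphi \in Y_m \cup Z_m$.

To control the remaining formulas, we use the order from \cite{Kur24}.
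For a finite set $F$, let $\ell(F,0), \ell(F,1), \ldots$ be the primitive recursive list consisting of two parts: first the negations of the formulas in $F$, in decreasing order, and then all formulas, in increasing order.
Provably in $\PA$, for every formula $\varphi$,
\begin{equation}\label{Eq:list}
	\varphi \text{ occurs in the list before every occurrence of } \neg\varphi \iff \varphi \notin F.
\end{equation}
Indeed, $\varphi < \neg\varphi$.
So if $\varphi \in F$, then $\neg\varphi$ occurs in the first part, ahead of every occurrence of $\varphi$.
If $\varphi \notin F$, then $\neg\varphi$ occurs only in the second part, where $\varphi$ precedes it.

\begin{proof}[Proof of Theorem \ref{Thm:NR}]
Now call $F \subseteq \{0, \ldots, m-1\}$ \emph{$m$-admissible} if $F \cap Y_m = \emptyset$, $Z_m \subseteq F$, and, in the case $L = \NRF$, $F$ is closed.
From this notion, define critical numbers, $F_m$, $\mu$, $Q$, and $f$ as in Section \ref{Sec:N}, with $\PRR$ in the role of $\PR$.
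Here $\PRR(x)$ is the formula \eqref{Eq:Ros} built from
\begin{align*}
	\Prf(x,y) :\equiv {} & (y < \mu \land \Proof_T(x,y)) \\
	& \lor \exists w \leq y\, (\mu = w \land x = \ell(F_w, y - w)).
\end{align*}
The diagonalization is as before.
It only substitutes a numeral for a parameter, so $\Prf$ is primitive recursive and $\PRR$ has exactly the form \eqref{Eq:Ros}.

\begin{cl}\label{Cl:R1}
$\PA$ proves: if $\mu$ exists, then $Q(x) \leftrightarrow x \notin F_\mu$ for all $x$, and $\PRR(x) \leftrightarrow x \notin F_\mu$ for all formulas $x$.
\end{cl}
\begin{proof}
The assertion about $Q$ is immediate.
Let $\varphi$ be a formula, and note that $\Prf$ agrees with $\Proof_T$ below $\mu$.
If $\varphi \in Y_\mu$, then $\PRR$ holds of $\varphi$, and $\varphi \notin F_\mu$.
If $\varphi \in Z_\mu$, then $\PRR$ fails of $\varphi$, and $\varphi \in F_\mu$.
Otherwise neither $\varphi$ nor $\neg\varphi$ has a proof below $\mu$, and \eqref{Eq:list} applies.
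\end{proof}

\begin{cl}\label{Cl:R2}
$\PA$ proves: if $\mu$ does not exist, then $Z_m$ is $m$-admissible for all $m$.
\end{cl}
\begin{proof}
We only have to show that $Z_m$ is closed when $L = \NRF$.
We use induction on $m$.
If $\PRR(\gn{\varphi}) \in Z_m$, then some $k < m$ is a $T$-proof of the test sentence $\neg \PRR(\gn{\varphi})$.
By the induction hypothesis, $Z_k$ is $k$-admissible.
Since $k$ is not critical, $Z_k \models \neg \PRR(\gn{\varphi})$.
This says that $\varphi \in Z_k$, so $\varphi \in Z_m$.
\end{proof}

\begin{cl}\label{Cl:R3}
$\PA$ proves: $\mu$ exists if and only if $\neg \Con_T$.
\end{cl}
\begin{proof}
Work in $\PA$.
If $\mu$ does not exist, then no $m$ is a $T$-proof of $0=1$, for such an $m$ would be critical by Claim \ref{Cl:R2}.

Conversely, suppose $\mu = m$.
By formalized $\Sigma_1$-completeness, $T$ proves $\mu = \num{m}$ and all true statements of the forms $\num{n} \in F_{\num{m}}$, $\num{n} \notin F_{\num{m}}$, and $\Fml(\num{n})$.
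It also proves the sentence in Claim \ref{Cl:R1}.
Hence $T$ proves the basic sentences true in $F_m$ and refutes the other basic sentences.
By induction on Boolean complexity, the same holds for all test sentences.
As $m$ is a $T$-proof of a test sentence false in $F_m$, we obtain $\neg \Con_T$.
\end{proof}

Since $T$ is consistent, no natural number is critical.
So $\Prf$ and $\Proof_T$ agree in the standard model, which gives (R1).
For (R2), work in $\PA$.
If $\mu$ does not exist, then $\Prf$ and $\Proof_T$ agree.
If it does, then every formula is $T$-provable by Claim \ref{Cl:R3}, and every formula occurs in the list.
Thus $\PRR(x)$ is a Rosser provability predicate of $T$.

For $L = \NRF$ we verify $\D{3}$ in $\PA$.
Assume $\PRR(\gn{\varphi})$.
If $\mu$ exists, then $\varphi \notin F_\mu$ by Claim \ref{Cl:R1}.
Since $F_\mu$ is closed, $\PRR(\gn{\varphi}) \notin F_\mu$, and hence $\PRR(\gn{\PRR(\gn{\varphi})})$.
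If $\mu$ does not exist, then $\Con_T$ holds by Claim \ref{Cl:R3}, so $\PRR$ and $\Prov_T$ agree on formulas.
The conclusion then follows by formalized $\Sigma_1$-completeness.
Clause 1 now follows for both logics from Proposition \ref{Prop:sound}.

\begin{cl}\label{Cl:R4}
If $T \vdash f(A)$, then $L \vdash A$.
\end{cl}
\begin{proof}
Otherwise, let $m$ be the least number that is a $T$-proof of $f(A)$ for some $A$ with $L \nvdash A$.
Take $v$ for this $A$ by (V), and put $F := F(v,A) \cup Z_m$.
Then $F \subseteq \{0, \ldots, m-1\}$ by Proposition \ref{Prop:val}.

If $f(B) \in Y_m$, then $L \vdash B$ by minimality, so $v(\Box B) = 1$ by \textsc{Nec}.
Since $Y_m$ contains no $c_i$, it follows that $F(v,A) \cap Y_m = \emptyset$.
The set $Z_m$ is $m$-admissible by Claim \ref{Cl:R2}, and for $L = \NRF$ the set $F(v,A)$ is closed by Proposition \ref{Prop:closed}.
Therefore $F$ is $m$-admissible.

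If $\Box B \in \Sub(A)$ and $f(B) \in Z_m$, then $f(\neg B) \in P_m$, so $L \vdash \neg B$ by minimality.
By \textsc{Ros}, $v(\Box B) = 0$, so $f(B)$ already lies in $F(v,A)$.
Since $Z_m$ contains no $c_i$, the sets $F$ and $F(v,A)$ give the same values to the basic sentences from which $f(A)$ is built.
By Proposition \ref{Prop:val}, $f(A)$ is false in $F$.
Hence $m$ is critical, a contradiction.
\end{proof}

Clause 2 follows from Clause 1 and Claim \ref{Cl:R4}.
\end{proof}

\begin{cor}
$\NR$ is the intersection of the logics $\PL(\PRR)$ over all Rosser provability predicates of $T$, and $\NRF$ is the intersection over those satisfying $\D{3}$.
Each intersection is attained by a single predicate of the corresponding class.
\end{cor}

\end{document}
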